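\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}

\newcommand{\iet}{\mathcal G}
\newcommand{\ietf}{\overline{\mathcal G}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Word maps on IET and FIET]{Surjectivity of word maps for Interval Exchange Transformations with or without Flips.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which word maps are surjective on two simple groups: the derived subgroup $\iet_0$ of the group of interval exchanges, and the group $\ietf$ of interval exchanges with flips. A nontrivial word is surjective on either of them if and only if it is not a proper power. The same holds for affine interval exchanges, for piecewise continuous bijections of the interval, and for Thompson's group $V$.

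The method also applies to finite permutations. In an appendix we show that a word which is not a proper power takes as a value, on the alternating groups, every even permutation of sufficiently large order. This proves Shalev's surjectivity conjecture for $A_n$ outside the elements of bounded order.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $I=[0,1)$.

\smallskip

An \textbf{interval exchange transformation (IET)} is a bijection of $I$ that acts by a translation on each member of a finite partition of $I$ into intervals $[a,b)$. These maps form a group $\iet$, whose derived subgroup is written $\iet_0$.

\smallskip

Allowing reflections as well, and identifying two maps that differ at finitely many points, one gets the group $\ietf$ of \textbf{interval exchange transformations with flips (FIET)}. If the pieces may be mapped by affine maps [resp.\ by homeomorphisms], one gets a group $\mathcal A$ [resp.\ $\mathcal{PC}$]. Requiring these maps to be increasing defines the subgroup $\mathcal A^+$ [resp.\ $\mathcal{PC}^+$].

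\medskip

Much of the work on $\iet$ concerns its subgroups (see \cite{DFG}, \cite{Go}). Here we are interested in solving equations in the whole group. The groups $\iet_0$ and $\ietf$ are simple, by results of Arnoux, Sah and Vorobets (\cite{Ar}, \cite{Sah}, \cite{Vo}). Write $c(G)$ for the least number of commutators sufficient to express every element of $[G,G]$. Guelman and Liousse proved in \cite{GL1} that $c(\ietf)\leq 6$. They also proved that $c(\iet)\le 5$ if $c(\iet)$ is finite, and left this finiteness open. The same questions can be asked with any word in place of the commutator.

\begin{defi}
Let $F$ be the free group on $x_1,\dots,x_k$, let $w\in F$ and let $G$ be a group. The set of \textbf{values} of $w$ is
$$w(G)=\{w(a_1,\dots,a_k)\ :\ a_i\in G\}.$$
The word $w$ is \textbf{surjective} on $G$ if $w(G)=G$. It is a \textbf{proper power} if $w=u^m$ with $u\in F$ and $m\geq 2$. We count the trivial word as a proper power.
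\end{defi}

For the symmetric group of an infinite set, Mycielski and Lyndon showed that every word which is not a proper power is surjective (\cite{My}, \cite{Ly}). Their solutions are built by infinite inductions, which are not available for maps with finitely many pieces.

Less is known for finite simple groups. The commutator is surjective, by Ore for alternating groups (\cite{Ore}) and by Liebeck, O'Brien, Shalev and Tiep in general (\cite{LOST}). For a fixed nontrivial word, every element of a large enough nonabelian finite simple group is a product of two values (\cite{LS}, \cite{LST}). Shalev conjectured that a word which is not a proper power is surjective on $A_n$ for all large $n$ (see \cite{Sh}). The closest general results known to us are that $w(A_n)$ has density at least $n^{-C}$ (Larsen and Shalev, \cite{LS}), and that every permutation is close to a value in the normalized Hamming metric (Schneider and Thom, \cite{ST}).

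\medskip

Our main result settles the question for interval exchanges.

\begin{theo}\label{thIET}
Let $G$ be $\iet_0$ or $\ietf$. A word is surjective on $G$ if and only if it is not a proper power.
\end{theo}

The word $[x_1,x_2]$ gives $c(\iet)=c(\ietf)=1$. The theorem applies equally to Engel words, and to words lying arbitrarily deep in the derived series of $F$. Its proof also yields

\begin{theo}\label{thV}
The same statement holds for $\mathcal A^+$, $\mathcal A$, $\mathcal{PC}^+$, $\mathcal{PC}$ and for Thompson's group $V$.
\end{theo}

In particular, there is a finitely presented simple group on which all the words that are not proper powers are surjective. The product of two nontrivial words in disjoint sets of variables is never a proper power, so we obtain

\begin{coro}
Let $G$ be one of these seven groups. Then $u(G)\,v(G)=G$ for all nontrivial words $u,v$. Thus the least number of values of a nontrivial word needed to express every element of $G$ is $2$ for a proper power, and $1$ otherwise.
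\end{coro}

In the appendix we return to finite groups and prove

\begin{theo}\label{thAlt}
Let $w$ be a word which is not a proper power. There is an integer $M=M(w)$ such that, for all $n$, every element of $A_n$ having a cycle of length at least $M$ belongs to $w(A_n)$. In particular $w(A_n)$ contains every element of $A_n$ of order greater than $M!$, and
$$|w(A_n)|\ \geq\ \bigl(1-2\cdot 4^n\, n^{-n/M}\bigr)\,|A_n| .$$
\end{theo}

So the density of $w(A_n)$ tends to $1$. We do not settle Shalev's conjecture for the remaining permutations, whose order is bounded in terms of $w$.

\medskip

The three theorems come from one criterion, Theorem \ref{thCrit}, which turns a bound on commutator length into exact solutions of $w(a)=g$. Using a Rokhlin tower for $g$, we cover the space by copies of two finite $F$-sets, so that $w$ agrees with $g$ except for an error supported on certain marked points. These $F$-sets contain small subgraphs, called ports, in which a product of boundedly many commutators can be inserted with no other effect. The error is such a product, and the ports absorb it.

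Preparing in advance a structure that will absorb an unknown error is the absorption method of extremal combinatorics (\cite{RRS}). We use the labelled graphs of Stallings (\cite{Sta}) to build this structure.

Section 2 collects preliminaries, and Section 3 provides the bounds on commutator length. The finite $F$-sets are constructed in Section 4, and the criterion is proved in Section 5. Section 6 contains the proofs of Theorems \ref{thIET} and \ref{thV}.

\section{Preliminaries.}

Groups act on the right. We write $[a,b]=aba^{-1}b^{-1}$ and $G'=[G,G]$. The letter $X$ denotes a compact Hausdorff space, possibly finite, with a basis of clopen sets.

\subsection{Full groups.}

\begin{defi}
Let $G$ be a group of homeomorphisms of $X$. A bijection $A\to B$ between clopen sets is a \textbf{$G$-map} if it agrees with an element of $G$ on each member of some finite clopen partition of $A$. If there is such a map, $A$ and $B$ are \textbf{equivalent}. The group $G$ is \textbf{full} if it contains every $G$-map $X\to X$. For $Y$ clopen, $G(Y)$ is the subgroup of elements that are the identity outside $Y$.
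\end{defi}

\begin{rema}\label{remFrame}
Let $G$ be full and let $\Omega$ be a finite set. Suppose we are given $G$-maps from a clopen set $B$ onto pairwise disjoint sets $B_\omega$, $\omega\in\Omega$. We then identify $\bigcup B_\omega$ with $\Omega\times B$. Permuting the first coordinate defines a homomorphism $\Sym(\Omega)\to G$, which sends even permutations into $G'$.
\end{rema}

We shall consider the following properties of a full group $G$.
\begin{itemize}
\item[$(C_N)$] For every clopen set $Y$, each element of $G'\cap G(Y)$ is a product of $N$ commutators of elements of $G(Y)$.
\item[$(D)$] For every $m\ge1$, each clopen set is a disjoint union of $m$ pairwise equivalent clopen sets.
\item[$(P)$] The fixed point set of every element of $G$ is open.
\item[$(Q)$] The fixed point set of every element of finite order is open, and all nonempty clopen sets are equivalent.
\end{itemize}

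If $G$ satisfies $(C_N)$ and $Y$ is clopen, then $G(Y)'=G'\cap G(Y)$. Moreover $G(Y)$ is a full group on $Y$ that satisfies $(C_N)$.

\subsection{Towers.}

Let $g$ be a homeomorphism of $X$. A \textbf{tower} of height $h$ and base $Z$ is a union of pairwise disjoint clopen sets $Z, Zg,\dots,Zg^{h-1}$, called its levels. The next lemma is the usual marker argument.

\begin{lemm}\label{lemTower}
If every $g$-orbit has at least $M$ points, then $X$ is a finite disjoint union of towers of height at least $M$. If every orbit has exactly $M$ points, then $X$ is a tower of height $M$.
\end{lemm}

\begin{proof}
Cover $X$ by clopen sets $W_1,\dots,W_s$, each disjoint from its first $M-1$ iterates. Put $Z_0=\emptyset$ and
$$Z_i=Z_{i-1}\cup\Bigl(W_i\setminus\bigcup_{|j|<M}Z_{i-1}g^j\Bigr).$$
The set $Z=Z_s$ is disjoint from its first $M-1$ iterates, and the sets $Zg^j$, $|j|<M$, cover $X$. Hence the first return time to $Z$ is a continuous function with values in $[M,2M-1]$. Its level sets are the bases of the required towers. In the second case this function is constant, equal to $M$.
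\end{proof}

\subsection{Periodic elements.}

The following property of free groups is classical (see \cite{Ste}).

\begin{lemm}\label{lemPotent}
Let $w\neq 1$ and $l\geq 1$. There is a nonempty finite $F$-set $\Theta_l$ on which every generator is an even permutation and every cycle of $w$ has length $l$.
\end{lemm}

\begin{proof}
Let $p^a>1$ be a prime power. Since $F$ is residually a finite $p$-group, $w$ has order at least $p^a$ in some finite $p$-group quotient. Factoring out a central subgroup of order $p$ divides the order of $w$ by $1$ or $p$. So $w$ has order exactly $p^a$ in some further quotient. Taking a product over the primes dividing $l$, we get a homomorphism from $F$ to a finite group $Q$ in which $w$ has order $l$. Let $F$ act by translations on two copies of $Q$.
\end{proof}

We denote by $m_l$ the number of cycles of $w$ on $\Theta_l$.

\begin{lemm}\label{lemPer}
Let $G$ be full and $g\in G$. Let $Y$ be a disjoint union of $m_l$ towers of height $l$ with equivalent bases, and assume that $g^l$ is the identity on $Y$. Then the map equal to $g$ on $Y$ and to the identity elsewhere lies in $w(G(Y)')$.
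\end{lemm}

\begin{proof}
Match the towers with the cycles of $w$ on $\Theta_l$. This identifies $Y$ with $\Theta_l\times B$ in such a way that $g$ acts as $w$ on the first coordinate. Now apply Remark \ref{remFrame}.
\end{proof}

\section{Generalities on commutators.}

\subsection{The group $\iet$ is uniformly perfect.}

Any bound on $c(\iet)$ would be enough for our purpose. We use two known facts:
\begin{itemize}
\item $\iet_0$ is generated by the involutions of $\iet$ (\cite{Vo}, Theorem 1.1);
\item an IET all of whose orbits are finite is a commutator in $\iet$ (\cite{GL1}, Proposition 2.1).
\end{itemize}
As in \cite{GL1}, we first shrink the support by means of a periodic map, and then use a displacement trick in the spirit of \cite{DV} and \cite{BIP}. The additional point is that the number of factors is kept fixed while their supports shrink.

\begin{prop}\label{propUP}
$c(\iet)\leq 3$.
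\end{prop}

\begin{proof}
Write $g\in\iet_0$ as a product $t_1\cdots t_m$ of involutions, and view $I$ as the circle $\R/\Z$. The $t_j$ move points by elements of a finite set $D\subset\R/\Z$. Since $D$ generates an abelian group, there is a nonempty finite set $\Phi\subset \R/\Z$ such that
$$|\Phi\,\triangle\,(\Phi+\delta)|\leq m^{-2}|\Phi|\quad\text{for all }\delta\in D.$$
Cut the circle into finitely many half-open arcs, so short that no translate of an arc contains two points of $\Phi\cup(\Phi+D)$. Order these arcs uniformly at random. For $s\in\R/\Z$, let $\pi(s)$ be the point of $s+\Phi$ that lies in the earliest arc. Then $\pi(s)-s$ is a right continuous step function, and the fibres of $\pi$ have at most $|\Phi|$ points.

Fix $s$ and $\delta\in D$. The points of $s+(\Phi\cup(\Phi+\delta))$ are equally likely to be the earliest one. If the earliest lies in $s+(\Phi\cap(\Phi+\delta))$, then $\pi(s+\delta)=\pi(s)$. So $\pi(s+\delta)\neq\pi(s)$ has probability at most $m^{-2}$. We may therefore fix an order for which the sets
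$$E_j=\{s\ :\ \pi(st_j)\neq\pi(s)\},\qquad j=1,\dots,m,$$
have total length at most $1/m$.

The set $E_j$ is $t_j$-invariant. Thus $t_j=p_jf_j$, where $p_j$ preserves each fibre of $\pi$, and $f_j$ is supported in $E_j$ with $f_j^2=1$. It follows that
$$g=(p_1\cdots p_m)\,e_1\cdots e_m,$$
where $e_j$ is a conjugate of $f_j$. The first factor has finite orbits, so it is a commutator.

The $e_j$ are supported in a finite union $U$ of intervals, of total length at most $1/m$. Choose $\tau\in\iet$ with $\tau^m=1$ that permutes cyclically $m$ disjoint copies of $U$, the first one being $U$. Write maps that preserve each copy, and are trivial elsewhere, as $m$-tuples. Let $u=(u_1,\dots,u_m)$ with $u_j=e_{j+1}\cdots e_m$ and $u_m=1$. Its conjugate $\tilde u=\tau^{-1}u\tau$ is $(u_m,u_1,\dots,u_{m-1})$, and
$$(e_1\cdots e_m,1,\dots,1)=(e_1,\dots,e_m)\cdot u\tilde u^{-1}.$$
On the right, the first factor has order at most $2$ and the second is $[u,\tau^{-1}]$. Both are commutators.
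\end{proof}

\subsection{The groups of Theorems \ref{thIET} and \ref{thV}.}

Let $\hat I$ be the \textbf{split interval}. It consists of two points $s^-<s^+$ for each $s\in(0,1)$, together with $0^+$ and $1^-$, and carries the order topology. It is compact, and its clopen sets are the finite unions of intervals $[a^+,b^-]$. Think of $s^-$ and $s^+$ as the left and right germs at $s$. Then $\iet$, $\ietf$, $\mathcal A^{+}$, $\mathcal A$, $\mathcal{PC}^{+}$ and $\mathcal{PC}$ act faithfully on $\hat I$, as full groups.

Thompson's group $V$ is the full group of homeomorphisms of $\{0,1\}^{\mathbb N}$ given locally by prefix replacements $uz\mapsto u'z$.

\begin{prop}\label{propEx}
The groups $\iet$ and $\ietf$ satisfy $(C_6)$, $(D)$ and $(P)$. The groups of Theorem \ref{thV} are perfect and satisfy $(D)$, $(Q)$ and $(C_N)$ for some $N$.
\end{prop}

\begin{proof}
In all cases $G(Y)$ is isomorphic to $G$ whenever $Y$ is clopen and nonempty.

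For $\iet$ and $\ietf$, clopen sets of equal length are equivalent, which gives $(D)$. An isometry fixing a one-sided germ is the identity near it, which gives $(P)$. For $\ietf$, which is perfect, $(C_6)$ is Theorem 1 of \cite{GL1}. The group $\iet_0$ is the kernel of the Sah--Arnoux--Fathi invariant, and this implies $\iet_0\cap\iet(Y)=\iet(Y)'$ (\cite{GL1}, Remark 2, after moving $Y$ to an interval). Hence Proposition \ref{propUP} gives $(C_3)$ for $\iet$.

For the five other groups, all nonempty clopen sets are equivalent and there is no isolated point, so $(D)$ holds. A germ of finite order that fixes a point is trivial, since it is either an increasing one-sided germ or a prefix replacement. This gives $(Q)$. Finally these groups are uniformly simple: there is $N$ such that every element is a product of at most $N$ conjugates of any given nontrivial element or its inverse. This is proved in \cite{GL2} for the four groups acting on $\hat I$, and in \cite{GG} for $V$. Applying it to a nontrivial commutator gives $(C_N)$.
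\end{proof}

\section{Finite models for a word.}

In this section we fix an integer $N\geq1$ and a word $w$ which is not a proper power. Conjugating $w$, inverting a variable or omitting an unused variable does not change its set of values. So we may assume that
$$w=y_1\cdots y_\ell$$
is cyclically reduced, that every generator occurs in it, and that $y_1$ is the generator $x=x_1$.

\subsection{Background material.}

By a \textbf{graph} we mean a directed graph with edges labelled by the generators, in which each vertex is the origin of at most one edge with a given label, and the end of at most one. An $F$-set is the same thing as a graph in which these edges always exist. A finite graph can be completed to an $F$-set on the same vertices, by extending partial bijections to bijections.

A \textbf{state} is a pair $(v,t)$, where $v$ is a vertex and $t\in\Z/\ell\Z$. A \textbf{step} leads from $(v,t-1)$ to $(vy_t,t)$, when the required edge exists. A \textbf{trajectory} is a maximal sequence of consecutive steps. A state lies on only one trajectory, and trajectories never backtrack. In a finite $F$-set, the trajectories correspond to the cycles of $w$: the cycle of $v$ is read off the trajectory of $(v,0)$.

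Let $e$ be an edge labelled $z$. There is one step crossing $e$ for each position $t$ with $y_t=z^{\pm1}$. We call these steps the \textbf{passages} of $e$, and number them by increasing $t\in\{1,\dots,\ell\}$. An edge labelled $x$ has $r$ passages, say. We write $\varepsilon_j=\pm1$ for the exponent of the $j$-th one. Passage $1$ starts at $(v,0)$, where $v$ is the origin of the edge, and $\varepsilon_1=1$.

The hypothesis on $w$ is used only through the next lemma.

\begin{lemm}\label{lemOverlap}
If two trajectories run along the same path of $\ell$ edges, each in either direction, then they do so in the same direction and through the same states.
\end{lemm}

\begin{proof}
Each of them reads a cyclic permutation of $w$ along the path. The directions agree because $w$ is not conjugate to $w^{-1}$ in $F$. The states agree because the $\ell$ cyclic permutations of $w$ are distinct.
\end{proof}

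\subsection{Stars and networks.}

Let $e$ be an edge labelled $z$ in the Cayley tree of $F$. For each passage $j$ of $e$, take the piece of its trajectory that spells $w^7$ and has this passage in the fourth copy of $w$. We call it \textbf{strand} $j$. It runs from its \textbf{entrance} to its \textbf{exit}. The union of the strands is the \textbf{open star} of type $z$, and $e$ is its \textbf{centre}.

Next take a circle of $\ell$ edges spelling $w$, and attach infinite trees to it so as to get an $F$-set. Let $e$ be the first edge of the circle. Passage $1$ of $e$ lies on the trajectory that goes around the circle. Define strands $2,\dots,r$ as before. The union of these strands and of the circle is the \textbf{closed star}, with centre $e$.

\begin{lemm}\label{lemStar}
In an open or closed star, each strand is an embedded path, and so it crosses the centre exactly once. The vertices of its first $\ell$ edges and of its last $\ell$ edges lie on no other strand, and not on the circle.
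\end{lemm}

\begin{proof}
Call \emph{core} the centre of an open star, or the circle of a closed star. A path without backtracking that leaves the core never comes back. By Lemma \ref{lemOverlap}, the trajectory of a strand has fewer than $\ell$ edges on the circle. It is therefore embedded, and distinct strands lie on distinct trajectories.

Removing the centre from a strand leaves two arms, each with at least $3\ell$ edges. Each arm has more than $2\ell$ edges outside the core, along which it moves away from the core. By Lemma \ref{lemOverlap}, two different arms share fewer than $\ell$ of these edges. The second assertion follows.
\end{proof}

In particular, entrances and exits are distinct leaves of the star. To \textbf{join} a strand to a strand of another star is to identify the exit of the first with the entrance of the second. This gives a graph, because $w$ is cyclically reduced.

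\begin{defi}
A \textbf{network} is obtained from a finite ordered list of disjoint stars by joining some strands to strands of later stars, each entrance and exit being used at most once. A \textbf{line} is a maximal concatenation of strands.
\end{defi}

The lines are trajectories of the network. They are embedded paths, since a line uses at most one strand of each star.

\begin{lemm}\label{lemNet}
In a network, a trajectory that visits some vertex twice is the one going around the circle of a closed star.
\end{lemm}

\begin{proof}
A shortest nontrivial piece of the trajectory leading from a vertex to itself is an embedded cycle. Suppose that it contains a vertex created by a join. By Lemma \ref{lemStar} it contains the $\ell$ edges on each side of this vertex. The piece then runs along $\ell$ consecutive edges of a line, so the trajectory is this line, by Lemma \ref{lemOverlap}. This is impossible, since lines are embedded.

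So the cycle lies in a single star. It must be the circle of a closed star, and Lemma \ref{lemOverlap} concludes.
\end{proof}

The next lemma lets us use many copies of a network while creating few cycles of $w$.

\begin{lemm}\label{lemCover}
Let $\Delta$ be a network made of open stars, and let $L\geq1$. There is a finite $F$-set, obtained by adding edges to $q\geq L$ disjoint copies of $\Delta$, in which every cycle of $w$ has length at least $L$.
\end{lemm}

\begin{proof}
Complete $\Delta$ to an $F$-set on the same vertices, and let $H$ be the free group on the set of added edges. Each trajectory of the completion is closed, and it spells a cyclic word in $H$ when the edges of $\Delta$ are ignored.

By Lemma \ref{lemNet}, this word is not empty. It is also cyclically reduced. Indeed, between two consecutive letters $f$ and $f^{-1}$ the trajectory would either backtrack or describe a closed path in $\Delta$. Since $H$ is torsion-free and residually finite, it has a finite quotient $Q$ in which all these finitely many words have order at least $L$.

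Consider the $F$-set whose points are the pairs $(v,a)$, with $v$ a vertex of $\Delta$ and $a\in Q$. An edge $f$ from $v$ to $v'$ gives edges from $(v,a)$ to $(v',a\bar f)$. Here $\bar f$ is the image of $f$ in $Q$ if $f$ was added, and $\bar f=1$ otherwise. This $F$-set has the required properties, with $q=|Q|$.
\end{proof}

\subsection{Ports and sinks.}

\begin{defi}
A \textbf{port} is the following network. It has a \textbf{central star} $S_0$, which is either the open star of type $x$ or the closed star. The port is called open or closed accordingly. For each $j=2,\dots,r$ it also has open stars $S_{j,1},\dots,S_{j,4N}$ of type $x$. The joins are those needed to form the following \textbf{inner lines}.
\begin{enumerate}
\item For each $j\geq2$: strand $j$ of $S_0$, followed by strand $1$ of each of $S_{j,1},\dots,S_{j,4N}$, in this order.
\item For all $j,j'\geq 2$ and all $i\equiv1,2 \pmod 4$: strand $j'$ of $S_{j,i}$, followed by strand $j'$ of $S_{j,i+2}$.
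\end{enumerate}
The \textbf{mark} of the port is the origin of the centre of $S_0$. In an open port, strand $1$ of $S_0$ is the \textbf{main strand}.
\end{defi}

\begin{rema}\label{remPort}
The following facts are immediate from the definition and Lemma \ref{lemStar}.
\begin{enumerate}
\item Every passage of the centre of a star of the port lies on exactly one inner line. The only exception is passage $1$ of the centre of $S_0$, which lies on none.
\item Corresponding inner lines of an open port and of a closed port have the same length. They cross corresponding centres at the same steps.
\item The main strand of an open port contains the state $(p,0)$, where $p$ is the mark. The mark of a closed port is fixed by $w$.
\end{enumerate}
\end{rema}

\begin{defi}
A \textbf{sink} of type $z$ is a network made of an open star $S$ of type $z$ and of two open ports for each strand of $S$. The main strand of the first port is joined to this strand, which is in turn joined to the main strand of the second port. The centre of $S$ is the \textbf{sink edge}.
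\end{defi}

So from any passage of a sink edge, the trajectory reaches a state $(p,0)$, with $p$ a mark, both forwards and backwards. It does so inside the sink and without crossing the sink edge again.

\subsection{Boards.}

\begin{defi}
A \textbf{board} is a finite $F$-set together with a family of subgraphs which are ports, no two of them having an edge in common, such that
\begin{itemize}
\item every generator acts as an even permutation;
\item every cycle of $w$ contains the mark of at least one of these ports.
\end{itemize}
\end{defi}

\begin{prop}\label{propBoard}
There are an integer $K$ and two boards $\Omega$ and $\Omega'$, with $K$ and $K+1$ points, such that $\Omega'$ has a mark fixed by $w$.
\end{prop}

\begin{proof}
Complete a closed port to an $F$-set $\Xi$. Let $\Xi'$ be the disjoint union of $\Xi$ and of a point fixed by $F$, and let $b$ be the number of cycles of $w$ on $\Xi'$.

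Let $\Delta$ be the disjoint union of one sink of each type. Apply Lemma \ref{lemCover} with $L$ larger than $2b+4$ and than twice the number of vertices of $\Delta$. We get an $F$-set $\Omega_0$ that contains $q\geq 2b+4$ copies of $\Delta$ and has at most $q/2$ cycles of $w$. Put $K=|\Omega_0|+|\Xi|$. We turn $\Omega_0\sqcup\Xi$ into $\Omega$, and $\Omega_0\sqcup \Xi'$ into $\Omega'$, by the same procedure.

Call an edge \emph{free} if it belongs neither to a copy of $\Delta$ nor to the closed port. By Lemma \ref{lemNet}, every trajectory crosses a free edge, except the one going around the circle of the closed port. Choose a free edge on each of these trajectories. At most $q/2+b\leq q-2$ edges are chosen, so we can assign a different copy of $\Delta$ to each of them and keep two spare copies.

To \emph{swap} two edges $u\to u'$ and $v\to v'$ with the same label is to replace them by $u\to v'$ and $v\to u'$. This multiplies the corresponding generator by a transposition. Swap each chosen edge with the sink edge of the same label in its copy of $\Delta$. Then, for each generator that is now odd, swap the sink edges with this label in the two spare copies.

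All generators are now even. No edge of a port has been changed. It remains to check that every trajectory contains a state $(p,0)$ with $p$ a mark.

A trajectory that crosses no new edge was already a trajectory before the swaps, and it avoided the chosen edges. So it goes around the circle of the closed port, and contains its mark.

Now consider a step that crosses a new edge. This edge has the origin or the end of a former sink edge. Hence the step shares its initial state or its final state with a former passage of that sink edge. From this state, going backwards in the first case and forwards in the second, the trajectory follows unchanged edges of the sink until it reaches a mark.
\end{proof}

\section{The absorption criterion.}

\begin{theo}\label{thCrit}
Let $w$ be a word which is not a proper power, and let $N\geq 1$. There is an integer $K=K(w,N)$ with the following property.

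Let $G$ be a full group on $X$ satisfying $(C_N)$, and let $g\in G'$. Suppose that $g$ has a tower of height $K$ whose complement is equivalent to a subset of its base. Then $g\in w(G')$.
\end{theo}

The complement is allowed to be empty.

\begin{proof}
Normalize $w$ as in Section 4, and take $K$, $\Omega$ and $\Omega'$ from Proposition \ref{propBoard}. Let $Z$ be the base of the tower and $R$ the complement of the tower. Write $Z=B\sqcup B'$, with $B'$ equivalent to $R$.

\medskip
\noindent\textbf{Step 1: an approximate solution.}
The marks cut the cycles of $w$ on a board into segments $p,pw,\dots,pw^{h-1}$, each beginning at a mark and containing no other mark. List the points of $\Omega$ as $\omega_0,\dots,\omega_{K-1}$, one segment after another. For $b\in B$, identify $(\omega_i,b)$ with $bg^i$.

Do the same with $\Omega'$ and $B'$, leaving out a mark $p_0$ fixed by $w$. Identify $\{p_0\}\times B'$ with $R$ by a $G$-map. We obtain
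$$X=(\Omega\times B)\sqcup(\Omega'\times B').$$
Let $a=(a_1,\dots,a_k)$ be the actions of the generators on the first coordinate. By Remark \ref{remFrame}, the $a_i$ belong to $G'$.

Let $Y$ be the set of points whose first coordinate is a mark. A point outside $Y$ has the same preimage under $g$ and under $w(a)$. Therefore
$$g=w(a)\,\sigma\qquad\text{with}\qquad\sigma\in G'\cap G(Y).$$
The set $w(G')$ is invariant under conjugation by $G$, and $g$ is conjugate to $\sigma\, w(a)$. It is thus enough to find $a'\in (G')^k$ such that $w(a')$ is conjugate in $G$ to $\sigma\,w(a)$.

\medskip
\noindent\textbf{Step 2: changing the first generator.}
We attach an element $c_S\in G(Y)$ to each of the symbols $S=S_0$ and $S=S_{j,i}$ that name the stars of a port. Put $c_{S_0}=\sigma$. For $j=2,\dots,r$, use $(C_N)$ to write
$$\sigma^{-\varepsilon_j}=[c_{j,1},d_{j,1}]\cdots[c_{j,N},d_{j,N}],\qquad c_{j,i},\ d_{j,i}\in G(Y).$$
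To $S_{j,4i-3}$, $S_{j,4i-2}$, $S_{j,4i-1}$, $S_{j,4i}$ attach respectively
$$c_{j,i},\quad d_{j,i},\quad c_{j,i}^{-1},\quad d_{j,i}^{-1}.$$

Follow an inner line, and record $c_S^{\pm1}$ each time it crosses the centre of a star $S$, the sign being the direction of the crossing. A line of the first kind records $\sigma^{\varepsilon_j}$, and then a word equal to $\sigma^{-\varepsilon_j}$. A line of the second kind records an element and then its inverse. So
\begin{equation}\label{eqTriv}
\text{the product of the elements recorded along an inner line is } 1.
\end{equation}

For $\xi=(p,b)\in Y$, let $\iota_S(\xi)=(v,b)$, where $v$ is the origin of the centre of the star $S$ in the port with mark $p$. All these centres are distinct edges labelled $x$, so their origins are distinct. Hence the $\iota_S$ are $G$-maps from $Y$ onto pairwise disjoint sets $Y_S$, and $\iota_{S_0}$ is the identity of $Y$. Define $\kappa\in G$ by
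$$\iota_S(\xi)\,\kappa=\iota_S(\xi c_S),$$
and let $\kappa$ be the identity outside the sets $Y_S$.

The element $\kappa$ is a product of conjugates of the $c_S$. Apart from $\sigma$, these come in inverse pairs, so $\kappa\in G'$. We set
$$a'=(\kappa a_1,a_2,\dots,a_k).$$

\medskip
\noindent\textbf{Step 3: the conjugacy.}
Define two permutations $\theta$ and $\theta'$ of $X\times\Z/\ell\Z$. The map $\theta'$ sends $(z,t-1)$ to $(z\,y_t(a'),t)$. The map $\theta$ sends $(z,t-1)$ to $(z\,y_t(a),t)$ for $t=2,\dots,\ell$, and sends $(z,0)$ to $(z\sigma a_1,1)$. On $X\times\{0\}$ we have
$$\theta^\ell=\sigma\,w(a)\qquad\text{and}\qquad\theta'^{\,\ell}=w(a').$$

Let $\gamma$ name an inner line, with $d=d(\gamma)$ steps. For $\xi=(p,b)\in Y$ and $0\leq i\leq d$, let $\gamma_i(\xi)$ be the $i$-th state of this line in the port with mark $p$, taken with second coordinate $b$. Call $\gamma_i(\xi)$ an \emph{inner state} if $i<d$.

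The inner states are pairwise distinct as $\gamma$, $i$ and $\xi$ vary. Indeed, a state determines the edge that is crossed next, the ports have no edge in common, and the inner lines of one port are distinct embedded trajectories. By Remark \ref{remPort}(1), no inner state lies in $Y\times\{0\}$.

Let $u_i=c_S^{\pm1}$ if the $i$-th step of $\gamma$ crosses the centre of $S$, with the sign as in Step 2, and let $u_i=1$ otherwise. By Remark \ref{remPort}(2), this does not depend on the port. For $1\le i\le d$ we have
\begin{equation}\label{eqCol}
\gamma_{i-1}(\xi)\,\theta=\gamma_i(\xi),\qquad
\gamma_{i-1}(\xi)\,\theta'=\gamma_i(\xi u_i).
\end{equation}
On all other states $\theta$ and $\theta'$ agree. To see this, note that by Remark \ref{remPort}(1) the only other steps crossing the centre of a star of a port start in $Y\times\{0\}$. There both maps send $(\xi,0)$ to $(\xi\sigma a_1,1)$.

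Define a permutation $h$ of $X\times\Z/\ell\Z$ by
$$\gamma_i(\xi)\,h=\gamma_i(\xi u_1\cdots u_i)\qquad\text{for }0<i<d,$$
and let $h$ fix all other states. This formula also holds for $i=0$. It holds for $i=d$ too. Indeed $u_1\cdots u_d=1$ by \eqref{eqTriv}, and $\gamma_d(\xi)$ is not of the form $\gamma'_{i}(\xi')$ with $0<i<d(\gamma')$, since $\theta$ is injective and the inner states are distinct.

It now follows from \eqref{eqCol} that $\theta h=h\theta'$ on the inner states. Any other state is fixed by $h$, and so is its image under $\theta$, again because $\theta$ is injective. Since $\theta=\theta'$ there, we get $\theta h=h\theta'$ everywhere.

The map $h$ preserves $X\times\{0\}$. Its restriction $h_0$ to this set is a $G$-map, so $h_0\in G$. Taking $\ell$-th powers gives
$$\sigma\,w(a)\,h_0=h_0\,w(a'),$$
which is the required conjugacy.
\end{proof}

\section{Surjective words on $\iet_0$ and $\ietf$.}

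\subsection{Words that are not proper powers.}

By Proposition \ref{propEx}, the next statement gives the ``if'' part of Theorems \ref{thIET} and \ref{thV}.

\begin{theo}\label{thFull}
Let $G$ be a full group satisfying $(C_N)$ for some $N$, $(D)$, and either $(P)$ or $(Q)$. Then every word which is not a proper power is surjective on $G'$.
\end{theo}

\begin{proof}
Let $g\in G'$ and $K=K(w,N)$.

\smallskip
\noindent\textbf{Case 1:} \emph{the fixed point set of every power of $g$ is open.}

For each $l<K^2$, the set $X_l$ of points of period exactly $l$ is clopen. By Lemma \ref{lemTower} it is a tower of height $l$. Using $(D)$, cut its base into $m_l$ equivalent pieces. Lemma \ref{lemPer} then shows that the restriction of $g$ to $X_l$ lies in $w(G(X_l)')$.

Let $X^*$ be the complement of the sets $X_l$, and $g^*$ the restriction of $g$ to $X^*$. Then $g^*\in G'\cap G(X^*)=G(X^*)'$. By Lemma \ref{lemTower}, $X^*$ is a finite disjoint union of towers of height at least $K^2$. Write such a height as $qK+s$ with $0\leq s<K\leq q$.

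Let $Z$ be the union, over all these towers, of the levels $0,K,\dots,(q-1)K$. It is the base of a tower of height $K$. The complement consists of the top $s$ levels of each of the original towers. As $s\leq q$, powers of $g$ carry these levels onto distinct levels contained in $Z$. So Theorem \ref{thCrit} applies to $G(X^*)$, and $g^*\in w(G(X^*)')$.

The solutions found on $X^*$ and on the sets $X_l$ have disjoint supports. Their product, taken coordinate by coordinate, is a solution for $g$.

\smallskip
\noindent\textbf{Case 2:} \emph{some power of $g$ has a fixed point set that is not open.}

Then $(P)$ fails, so $(Q)$ holds and $g$ has infinite order. Hence some orbit has at least $K$ points. A small clopen neighbourhood of one of them is the base of a tower of height $K$. By $(Q)$, the complement of this tower is empty or equivalent to the base, and Theorem \ref{thCrit} applies.
\end{proof}

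\subsection{Proper powers.}

Let $m\geq2$. If $u^m$ is surjective on a group, then every element has an $m$-th root, and hence an $m^j$-th root for all $j$. We show that this fails in each of our groups.

\smallskip

For the groups acting on $\hat I$ we use the growth of the number of discontinuities, as in \cite{No}, \cite{DFG} and \cite{Co}. Let $\mathcal{PC}$ act on unordered pairs of points of $\hat I$, and let $A$ be the set of pairs $\{s^-,s^+\}$ with $0<s<1$. For $f\in\mathcal{PC}$, the set $Af\,\triangle\, A$ is finite. So the indicator function of $A$ is constant on all but finitely many $f$-orbits. On each infinite orbit it is eventually constant in both directions.

Let $\nu(f)$ be the number of infinite orbits on which the two limit values differ. An infinite $f$-orbit splits into $m$ orbits of $f^m$ with the same limit values, so
$$\nu(f^m)=m\,\nu(f).$$
It is therefore enough to find $g\in\iet_0$ with $\nu(g)>0$.

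Take $\alpha,\beta\in(0,1)$ with $1,\alpha,\beta$ rationally independent. On $\R/\Z\times\Z/2\Z$ define
$$f:\ (s,i)\longmapsto\bigl(s+\alpha,\ i+\mathbf 1_{[0,\beta)}(s)\bigr).$$
Realize the two circles as $[0,\frac14)$ and $[\frac14,\frac12)$, and extend $f$ by the identity to get an IET. Consider the pair of germs at $(\beta,0)$. For $j\neq0$, the point $\beta+j\alpha$ is neither $0$ nor $\beta$ modulo $1$. So all backward iterates of the pair lie in $A$. After one forward step its two members lie on different circles, and they remain on different circles from then on. Thus $\nu(f)>0$.

Let $\tau$ be the rotation of $I$ by $\frac12$. The commutator $g=[f,\tau]\in\iet_0$ agrees with $f$ on $[0,\frac12)$, so $\nu(g)>0$.

\smallskip

In $V$, consider the element $g$ given by
$$00z\mapsto 0z,\qquad 01z\mapsto 10z,\qquad 1z\mapsto 11z.$$
Its only attracting fixed point is $111\cdots$. An $m$-th root of $g$ commutes with $g$, so it fixes this point. Near the point it has the form $1^iz\mapsto 1^jz$. This forces $m(j-i)=1$, which is impossible.

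\smallskip

The proofs of Theorems \ref{thIET} and \ref{thV} are complete. \hfill$\square$

\appendix
\section{Note on alternating groups.}

The symmetric group of a finite set is a full group, in which two subsets are equivalent when they have the same cardinality. It satisfies $(C_1)$, because every even permutation is a commutator in the symmetric group (\cite{Ore}). Property $(D)$ fails, and one long cycle will make up for it.

\subsection{Proof of Theorem \ref{thAlt}.}

Let $K=K(w,1)$, and put
$$C=\sum_{l<K^2} l\,m_l,\qquad M=K(K+C).$$
Let $g\in A_n$ have a cycle of length at least $M$.

For each $l<K^2$, group the cycles of $g$ of length $l$ into as many disjoint batches of $m_l$ cycles as possible. By Lemma \ref{lemPer}, the restriction of $g$ to a batch is the value of $w$ at a tuple of even permutations of that batch. Let $X^*$ be the set of points that belong to no batch. The restriction $g^*$ of $g$ to $X^*$ is even. At most $C$ points of $X^*$ lie in cycles of length less than $K^2$.

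Every other cycle of $g^*$ has length $qK+s$ with $0\leq s<K\leq q$. Cut it into $q$ runs of $K$ consecutive points, leaving $s$ points over. Let $Z$ be the set of first points of all the runs. It is the base of a tower of height $K$. The complement $R$ of this tower in $X^*$ consists of the leftover points and of the short cycles.

Each of the cycles that we have cut satisfies $q\geq s$. The one of length at least $M$ satisfies $q\geq K+C\geq s+C$. Therefore $|R|\leq|Z|$. By Theorem \ref{thCrit}, $g^*$ is the value of $w$ at a tuple of even permutations of $X^*$. Together with the batches, this gives $g\in w(A_n)$.

\smallskip

A permutation all of whose cycles are shorter than $M$ has order dividing $M!$, and it has more than $n/M$ cycles. Let $\mathrm{cyc}(g)$ be the number of cycles of $g$, fixed points included. Then
$$\sum_{g\in \Sym(n)} n^{\mathrm{cyc}(g)}=n(n+1)\cdots(2n-1)\leq 4^n\,n!\,.$$
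So there are at most $4^n\,n^{-n/M}\,n!$ such permutations, which gives the stated bound. \hfill$\square$

\begin{rema}
The hypothesis on $w$ is necessary. Let $p$ be a prime. In a $p$-th power, the number of cycles of a given length divisible by $p$ is a multiple of $p$. Hence a proper power omits even permutations with arbitrarily long cycles.
\end{rema}

\end{document}
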